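\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\def\bc{\boldsymbol{c}}
\def\bg{\boldsymbol{g}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bY{\boldsymbol{Y}}
\def\bvarphi{\boldsymbol{\varphi}}
\def\bpi{\boldsymbol{\pi}}
\def\bnu{\boldsymbol{\nu}}
\def\bone{\mathbf{1}}
\def\Z{\mathbb{Z}}
\def\uz{\underline{z}}
\def\oz{\bar{z}}
\def\uzeta{\underline{\zeta}}
\def\ozeta{\bar{\zeta}}
\DeclareMathOperator{\spr}{spr}

\title{A short proof of the exact asymptotic formulae for a discrete-time two-dimensional QBD process}
\author{Claude}
\date{Autonomous unpublished manuscript}

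\begin{document}
\maketitle

\begin{abstract}
A two-dimensional quasi-birth-and-death (2D-QBD) process is a skip-free reflecting random walk on $\Z_+^2$ modulated by a finite phase process. Ozawa and Kobayashi found the exact asymptotics of its stationary distribution along the axes. We give a short, self-contained proof of their theorem. One contour integral replaces the study of the eigenvalues of the G-matrix, and one Lyapunov function gives both the convergence domain and the sign of the leading coefficient. Their assumptions on the rate matrices and on distinct eigenvalues are not needed, and the power of $k$ that they left undetermined is shown to be $-3/2$.

\smallskip
{\it Key words}: quasi-birth-and-death process, stationary distribution, exact asymptotics, G-matrix, Lyapunov function
\end{abstract}

\section{Introduction}

Let $\{\bY_n\}=\{(X_{1,n},X_{2,n},J_n)\}$ be a Markov chain on $\Z_+^2\times S_0$, where $S_0$ is a finite set of phases. Suppose that each of $X_{1,n}$ and $X_{2,n}$ changes by at most one in a step, and that the law of a step depends only on the phase and on which coordinates are zero. This is the 2D-QBD process of Ozawa \cite{Ozawa13}, a standard model for two-node queueing networks. When it is positive recurrent, write $\bnu_{k,l}$ for the row vector of stationary probabilities at $(k,l)$. The problem is to find functions $h_1$ and $h_2$ for which
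\begin{equation}\label{eq:limits}
\lim_{k\to\infty}\frac{\bnu_{k,0}}{h_1(k)}\qquad\mbox{and}\qquad
\lim_{k\to\infty}\frac{\bnu_{0,k}}{h_2(k)}
\end{equation}
exist and are nonzero.

For walks without phases, the problem was solved by Kobayashi and Miyazawa \cite{KM13}, and Ignatiouk-Robert \cite{IR23} has since allowed unbounded upward jumps. With phases, Ozawa \cite{Ozawa13} found the geometric decay rates $r_1$ and $r_2$, and Ozawa and Kobayashi \cite{OK17} proved that $h_i(k)$ is $r_i^{-k}$ times a power of $k$. Their proof takes the decay rates and a convergence domain from earlier work. It continues a G-matrix function $G_1(z)$ by following all its eigenvalues and eigenvectors as algebraic functions, under the assumption that the eigenvalues are distinct. Ozawa \cite{Ozawa23} later obtained the continuation without that assumption, through the Jordan decomposition. In one case of \cite{OK17}, a Puiseux coefficient is not shown to be nonzero, so the power of $k$ contains an unknown integer.

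We keep the analytic scheme of \cite{KM13,OK17}. We also keep, and prove again, the key expression of \cite{OK17} for $\bvarphi_1(z)=\sum_{k\ge1}\bnu_{k,0}z^k$, which we write as
\[
\bvarphi_1(z)=\Phi_z\bigl(I,G_1(z),G_1(z)^2,\dots\bigr)\,\bigl(I-U_1(z)\bigr)^{-1}.
\]
Here $U_1$ describes returns to the horizontal axis and $\Phi_z$ is a linear functional carried by the vertical axis. Three observations shorten the rest of the proof.
\begin{itemize}
\item The power $G_1(z)^l$ is a ratio of two Green functions of the walk without boundaries. Moving a contour across at most one pole gives its continuation, its branch point and its growth in $l$. Only Perron--Frobenius eigenvalues appear.
\item An explicit Lyapunov function shows that $\bvarphi_1$ converges for $|z|<r_1$, so no earlier result on decay rates is needed.
\item Unless the singularity is inherited from the other axis, its leading coefficient is, up to sign, the value of $\Phi_{r_1}$ on a nonnegative harmonic function. Taking the minimum of that function and the Lyapunov function shows that the value is positive, without computing it.
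\end{itemize}

Several of these ideas have precedents. Recovering a G-matrix from the Laurent coefficients of an inverse matrix function is familiar in matrix analytic methods; see Bini et al.\ \cite{BLM05}. Superharmonic vectors and Lyapunov functions are used to find convergence domains in Miyazawa \cite{Miyazawa15} and in \cite{IR23}. For the description of asymptotic constants by harmonic functions, see Foley and McDonald \cite{FM05} and \cite{IR23}. We use no result of these works. Apart from textbook facts on nonnegative matrices, Markov chains, martingales and analytic functions, we quote only the transfer theorem of singularity analysis.

Section \ref{sec:model} gives the model and the theorem. Section \ref{sec:gf} treats the convergence domain and the key expression, and Section \ref{sec:G} extends the powers of $G_1(z)$. The theorem is proved in Section \ref{sec:asymp}. Two auxiliary lemmas are proved in the appendices.

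\section{Preliminaries and main results}\label{sec:model}

Inequalities, moduli and $O$-estimates for vectors and matrices are entry-wise, and ``positive'' means that every entry is positive. We write $\bone$ for the column of ones and $\spr$ for the spectral radius.

We use the following facts freely (see \cite{Seneta06} for Perron--Frobenius theory). If $X$ is nonnegative and irreducible, then $\spr(X)$ is a simple eigenvalue with positive left and right eigenvectors $\bu$ and $\bv$, the Perron vectors. If also $\spr(X)<1$, then $(I-X)^{-1}$ is positive. A simple eigenvalue and its normalized eigenvectors are analytic in the entries of $X$, and the derivative of the eigenvalue is $\bu X'\bv$ when $\bu\bv=1$.

Every statement about the first coordinate has a mirror image, obtained by exchanging the coordinates. We usually state only one of the two.

\subsection{The 2D-QBD process}

Let $P$ be the transition matrix of $\{\bY_n\}$. For $m,n\in\{-1,0,1\}$, the probability of a step from $(k,l,j)$ to $(k+m,l+n,j')$ is the $(j,j')$-entry of
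\[
A_{m,n}\ \ (k,l\ge1),\quad A^{(1)}_{m,n}\ \ (k>l=0),\quad
A^{(2)}_{m,n}\ \ (l>k=0),\quad A^{(0)}_{m,n}\ \ (k=l=0).
\]
Blocks that would lead out of the quadrant are zero, and each of the four families sums to a stochastic matrix. We call $l$ the height. Put
\[
A_{*,n}(z)=\sum_m A_{m,n}z^m,\qquad C(z,w)=\sum_n A_{*,n}(z)w^n,
\]
and define $A^{(i)}_{*,n}(z)$ and $C_i(z,w)$ from the blocks $A^{(i)}_{m,n}$ in the same way.

The \emph{free walk} on $\Z^2\times S_0$ uses the blocks $A_{m,n}$ everywhere. The \emph{first half-plane walk}, on $\Z\times\Z_+\times S_0$, uses $A^{(1)}_{m,n}$ at height $0$ and $A_{m,n}$ elsewhere. The second half-plane walk is its mirror image.

\begin{assumption}\label{as:irr}
The chain $\{\bY_n\}$, the free walk and the two half-plane walks are irreducible.
\end{assumption}

\subsection{Stationarity}

Let $\bpi$ be the stationary distribution of $C(1,1)$. The mean drifts of the free walk are
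\[
a_1=\bpi\sum_{m,n}mA_{m,n}\bone,\qquad a_2=\bpi\sum_{m,n}nA_{m,n}\bone .
\]

\begin{assumption}\label{as:stab}
The chain $\{\bY_n\}$ is positive recurrent, and $\min\{a_1,a_2\}<0$.
\end{assumption}

Both assumptions are in force throughout. The stationary distribution $\bnu$ is positive. For a function $f$ on the state space, we write $\bnu f=\sum_x\nu(x)f(x)$.

\subsection{Directional decay rates}

Consider a Laurent series $B(z)=\sum_{m\in\Z^d}B_mz^m$ in $d$ variables, whose coefficients are nonnegative matrices indexed by $S_0$. Draw an edge from $(n,i)$ to $(n+m,j)$ whenever $[B_m]_{ij}>0$. We call $B$ \emph{irreducible on $\Z^d$} if this directed graph on $\Z^d\times S_0$ is strongly connected. The next lemma is classical in substance (cf.\ \cite{Kingman61,Miller61}); Appendix \ref{app:PF} contains a proof.

\begin{lemma}\label{le:PF}
Let $B$ be irreducible on $\Z^d$, and put $\beta(s)=\spr B(e^{s_1},\dots,e^{s_d})$ for those $s\in\mathbb{R}^d$ at which the series converges.
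\begin{itemize}
\item[(i)] In the interior of its domain, $\log\beta$ has a positive definite Hessian.
\item[(ii)] The set $\{s:\beta(s)\le1\}$ is bounded.
\item[(iii)] If $\beta(s)\le1$, $|z|=(e^{s_1},\dots,e^{s_d})$ and $z\ne|z|$, then $I-B(z)$ is nonsingular.
\end{itemize}
\end{lemma}

The lemma applies to $C$. For $z,w>0$, let $\chi(z,w)=\spr C(z,w)$, and let $\bv(z,w)$ be the right Perron vector with entries summing to one. Subscripts on $\chi$ denote partial derivatives. We have $\chi(1,1)=1$, and the gradient there is $(a_1,a_2)$. Hence the set
\[
\bar\Gamma=\{s\in\mathbb{R}^2:\chi(e^{s_1},e^{s_2})\le1\}
\]
is compact and strictly convex, and its interior meets one of the positive half-axes. Its projections are intervals $[\log\uz_i,\log\oz_i]$ with $\uz_i\le1<\oz_i$.

For $z\in[\uz_1,\oz_1]$, the set $\{w:\chi(z,w)\le1\}$ is an interval $[\uzeta_2(z),\ozeta_2(z)]$ whose endpoints are continuous in $z$. It is a single point exactly when $z=\uz_1$ or $z=\oz_1$, and $\chi<1$ in its interior. The mirror images are $\uzeta_1(w)$ and $\ozeta_1(w)$. By Lemma \ref{le:PF}(i), at the point $(z,\uzeta_2(z))$,
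\begin{equation}\label{eq:signs}
\chi_w<0\ \mbox{ if }\uz_1<z<\oz_1;\qquad
\chi_w=0,\ \chi_{ww}>0,\ \chi_z>0\ \mbox{ if }z=\oz_1.
\end{equation}
The function $\log\uzeta_2(e^s)$ is convex, and it is nonpositive at $s=0$. Therefore,
\begin{equation}\label{eq:mono}
1\le z<z'\le\oz_1\ \mbox{ and }\ \uzeta_2(z)>1\quad\Longrightarrow\quad\uzeta_2(z)<\uzeta_2(z').
\end{equation}

\begin{proposition}\label{pr:geom}
Let $1<z\le\oz_1$ and $1<w\le\uzeta_2(z)$. Then $z'=\ozeta_1(w)$ satisfies $1<z'\le z$, $\uzeta_2(z')=w$ and $\uzeta_1(w)<z'$.
\end{proposition}
\begin{proof}
Since $\uzeta_2(1)\le1$, some $z'\in(1,z]$ has $\uzeta_2(z')=w$. Strict convexity along the segment from the origin to $(\log z',\log w)$ gives $z'\chi_z\log z'+w\chi_w\log w>0$ at $(z',w)$. As $\chi_w\le0$ there, we get $\chi_z>0$. Thus $z'=\ozeta_1(w)>\uzeta_1(w)$.
\end{proof}

Next we define the G-matrix. The \emph{weight} of a path is its probability times $z^m$, where $m$ is its horizontal displacement. Sums of weights are matrices, indexed by the initial and final phases. Let $G_1(z)$ be the total weight of the paths of the free walk that start at height $1$ and end on first reaching height $0$. Since the walk is skip free, the same sum from height $l$ is $G_1(z)^l$. Let $K(z)$ be the total weight of the paths that start at height $0$ and end on their first return to it.

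If $\chi(z,w)\le1$ and $\bv=\bv(z,w)$, then $z^kw^l\bv$ is a positive superharmonic function of the free walk. Optional stopping gives
\begin{equation}\label{eq:Gbound}
G_1(z)^l\bv\le w^l\bv,\qquad K(z)\bv\le\bv.
\end{equation}
So $G_1$ and $K$ are Laurent series with nonnegative coefficients that converge uniformly on the closed annulus $\uz_1\le|z|\le\oz_1$, and $G_1(z)^l=O(\uzeta_2(|z|)^l)$. Conditioning on the first step shows that $G_1(z)$ solves
\begin{equation}\label{eq:quad}
X=A_{*,-1}(z)+A_{*,0}(z)X+A_{*,1}(z)X^2 .
\end{equation}
For positive $z$ it is the minimal nonnegative solution, as in \cite{OK17}. Indeed, for any nonnegative solution $X$, optional stopping applied to $z^kX^l$ gives $G_1(z)\le X$.

Define
\[
U_1(z)=A^{(1)}_{*,0}(z)+A^{(1)}_{*,1}(z)G_1(z),\qquad\psi_1(z)=\spr U_1(z),
\]
with mirror images $U_2(w)$ and $\psi_2(w)$. The coefficients of $U_1$ are the transition probabilities of the first half-plane walk between successive visits to height $0$. Thus $U_1$ is irreducible on $\Z$ and $\psi_1(1)\le1$. On $[\uz_1,\oz_1]$, the function $\psi_1$ is continuous, and strictly convex in $\log z$.

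\begin{lemma}\label{le:start}
For $i\in\{1,2\}$, we have $\psi_i(z)<1$ whenever $z>1$ is close enough to $1$.
\end{lemma}

The proof is in Appendix \ref{app:start}. Put $q_i=\max\{z\in[1,\oz_i]:\psi_i(z)\le1\}$. Then $q_i>1$ and $\psi_i<1$ on $(1,q_i)$. Moreover, $q_i<\oz_i$ if and only if $\psi_i(\oz_i)>1$, and in that case $\psi_i(q_i)=1$ and $\psi_i'(q_i)>0$.

By Proposition \ref{pr:geom}, exactly one of the following three cases occurs. They are the types of \cite{Ozawa13,OK17}, and we \emph{define} $r_1$ and $r_2$ by the last column.
\[
\begin{array}{llll}
\mbox{Type I:}&\uzeta_1(q_2)<q_1,&\uzeta_2(q_1)<q_2;&(r_1,r_2)=(q_1,q_2),\\[2pt]
\mbox{Type II:}&\uzeta_1(q_2)<q_1,&\uzeta_2(q_1)\ge q_2;&(r_1,r_2)=(\ozeta_1(q_2),q_2),\\[2pt]
\mbox{Type III:}&\uzeta_1(q_2)\ge q_1,&\uzeta_2(q_1)<q_2;&(r_1,r_2)=(q_1,\ozeta_2(q_1)).
\end{array}
\]
Proposition \ref{pr:geom} and its mirror image give $1<r_i\le q_i$ and
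\begin{align}
&\mbox{Types I and III:}\quad r_1=q_1,\quad\uzeta_2(r_1)<r_2;\label{eq:typeI}\\
&\mbox{Type II:}\quad\uzeta_2(r_1)=r_2=q_2<\oz_2,\quad\uzeta_1(r_2)<\ozeta_1(r_2)=r_1.\label{eq:typeII}
\end{align}
In every type, (\ref{eq:mono}) then yields
\begin{equation}\label{eq:below}
\uzeta_2(z)<r_2\quad\mbox{for }1\le z<r_1 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:irr} and \ref{as:stab}, the limits (\ref{eq:limits}) exist and are positive vectors for the following $h_1$ and $h_2$. In Type I, for $i\in\{1,2\}$,
\[
h_i(k)=\begin{cases}
r_i^{-k},&\psi_i(\oz_i)>1,\\
k^{-1/2}\,\oz_i^{-k},&\psi_i(\oz_i)=1,\\
k^{-3/2}\,\oz_i^{-k},&\psi_i(\oz_i)<1.
\end{cases}
\]
In Type II, $h_2(k)=r_2^{-k}$ and
\[
h_1(k)=\begin{cases}
r_1^{-k},&q_2<\uzeta_2(q_1),\\
k\,r_1^{-k},&q_2=\uzeta_2(q_1)\mbox{ and }\psi_1(\oz_1)>1,\\
\oz_1^{-k},&q_2=\uzeta_2(q_1)\mbox{ and }\psi_1(\oz_1)=1,\\
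k^{-1/2}\,\oz_1^{-k},&q_2=\uzeta_2(q_1)\mbox{ and }\psi_1(\oz_1)<1.
\end{cases}
\]
In Type III, the formulae of Type II hold with the indices $1$ and $2$ exchanged.
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{OK17}, with its unknown integers $l_1$ and $l_2$ equal to $1$. In the notation used there, $\oz_i=\bar z_i^*$, $U_1(z)=C_1(z,G_1(z))$ and
\[
q_1=e^{\theta_1^{(c)}},\quad\uzeta_2(q_1)=e^{\theta_2^{(c)}},\quad
q_2=e^{\eta_2^{(c)}},\quad\uzeta_1(q_2)=e^{\eta_1^{(c)}}.
\]
Our assumptions are among the standing hypotheses of that paper. Its drift conditions serve to ensure positive recurrence, and each stable case it lists has $\min\{a_1,a_2\}<0$; this inequality is written out in Assumption 2.4 of \cite{OK18}. Aperiodicity, irreducibility of the rate matrices and distinctness of the eigenvalues of $G_i(r_i)$ are not used here.
\end{remark}

\section{Generating functions and the key expression}\label{sec:gf}

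\subsection{A Lyapunov function}

Let $\bvarphi_1(z)=\sum_{k\ge1}\bnu_{k,0}z^k$ and $\bvarphi_2(w)=\sum_{l\ge1}\bnu_{0,l}w^l$, and let $V=\{0\}\times\Z_+\times S_0$ be the vertical axis. For a sequence $f=(f_l)_{l\ge0}$ of column vectors, let $[f]_z$ be the function on the state space whose values at $(k,l)$ form the column $z^kf_l$. Sequences of matrices are treated column by column. Outside $V$ we have $P[f]_z=[T_zf]_z$, where
\[
(T_zf)_0=\sum_{n=0}^1A^{(1)}_{*,n}(z)f_n,\qquad
(T_zf)_l=\sum_{n=-1}^1A_{*,n}(z)f_{l+n}\quad(l\ge1).
\]
The contribution of $V$ to $\bnu(P[f]_z-[f]_z)$ is
\begin{equation}\label{eq:Phi}
\Phi_z(f)=\bnu_{0,0}\Bigl(\sum_{n=0}^1A^{(0)}_{*,n}(z)f_n-f_0\Bigr)
+\sum_{l\ge1}\bnu_{0,l}\Bigl(\sum_{n=-1}^1A^{(2)}_{*,n}(z)f_{l+n}-f_l\Bigr).
\end{equation}
This series converges absolutely if $f_l=O(w^l)$ and $\bvarphi_2(w)<\infty$. Write $G_1^\bullet$ for the sequence $(G_1(z)^l)_{l\ge0}$. By (\ref{eq:quad}),
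\begin{equation}\label{eq:TG}
(T_zG_1^\bullet)_l-G_1(z)^l=\delta_{l,0}\,(U_1(z)-I).
\end{equation}

\begin{proposition}\label{pr:Lyap}
Let $\chi(z,w)<1$ and $\psi_1(z)\ne1$. Put $\bv=\bv(z,w)$, and let $\by$ be a right Perron vector of $U_1(z)$. If $\kappa(1-\psi_1(z))$ is positive and large enough, then the sequence $f_l=w^l\bv+\kappa\,G_1(z)^l\by$ satisfies
\[
(T_zf)_l\le f_l-(1-\chi(z,w))\,w^l\bv\qquad(l\ge0).
\]
\end{proposition}
\begin{proof}
By (\ref{eq:TG}), equality holds for $l\ge1$, and
\[
(T_zf)_0-f_0=(C_1(z,w)-I)\bv-\kappa(1-\psi_1(z))\by .
\]
The claim follows because $\by$ is positive.
\end{proof}

We write $L_{z,w}=[f]_z$ for this function. If $\psi_1(z)<1$, then $\kappa>0$, and by (\ref{eq:Gbound}), $L_{z,w}$ lies between two positive multiples of $z^kw^l$. In that case, for some $\lambda\in(0,1)$,
\begin{equation}\label{eq:drift}
PL_{z,w}\le\lambda L_{z,w}\quad\mbox{outside }V.
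\end{equation}

\subsection{Convergence domain}

\begin{proposition}\label{pr:moment}
If $\chi(z,w)<1$, $\psi_1(z)<1$ and $\bvarphi_2(w)<\infty$, then $\sum_{k,l}\bnu_{k,l}z^kw^l<\infty$.
\end{proposition}
\begin{proof}
This is the usual comparison argument (cf.\ \cite[Chapter 14]{MT93}). Let $L=L_{z,w}$, and let $b$ equal $PL$ on $V$ and zero elsewhere. Then $PL\le\lambda L+b$, and $\bnu b<\infty$ since $\bvarphi_2(w)<\infty$. Iterating this inequality and using stationarity, we get, for $N>0$,
\[
\bnu\min\{L,N\}\le\bnu\min\{P^nL,N\}\le\bnu\min\{\lambda^nL,N\}+\frac{\bnu b}{1-\lambda}.
\]
Letting $n\to\infty$ and then $N\to\infty$ gives $\bnu L<\infty$.
\end{proof}

\begin{lemma}\label{le:radius}
For $i\in\{1,2\}$, the series $\bvarphi_i(z)$ converges for $|z|<r_i$.
\end{lemma}
\begin{proof}
Let $\sigma_i\ge1$ be the smaller of $q_i$ and the radius of convergence of $\bvarphi_i$. We claim that
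\begin{equation}\label{eq:boot}
\sigma_1<q_1\ \Longrightarrow\ \uzeta_2(\sigma_1)\ge\sigma_2,\qquad
\sigma_2<q_2\ \Longrightarrow\ \uzeta_1(\sigma_2)\ge\sigma_1 .
\end{equation}
If the first implication failed, we could take $z$ slightly above $\sigma_1$ and $w$ slightly above $\uzeta_2(z)$ in Proposition \ref{pr:moment}. This would give $\bvarphi_1(z)<\infty$, contrary to the definition of $\sigma_1$. The second implication is the mirror image.

Next, both $\sigma_i$ exceed $1$. By symmetry, suppose $a_1<0$. Then Proposition \ref{pr:moment} applies with $w=1$ and $z$ slightly above $1$, so $\sigma_1>1$. Since $\uzeta_1(1)\le1$, the second implication excludes $\sigma_2=1$.

Finally, suppose $\sigma_1<r_1$. Then $\uzeta_2(\sigma_1)\ge\sigma_2$ by (\ref{eq:boot}), so $\uzeta_1(\sigma_2)<\sigma_1$ by Proposition \ref{pr:geom}, and so $\sigma_2=q_2$ by (\ref{eq:boot}). Hence $\uzeta_2(\sigma_1)\ge r_2$, which contradicts (\ref{eq:below}). Thus $\sigma_1\ge r_1$, and likewise $\sigma_2\ge r_2$.
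\end{proof}

\subsection{Key expression}

\begin{lemma}\label{le:key}
For complex $z$ with $1<|z|<r_1$,
\begin{equation}\label{eq:key}
\bvarphi_1(z)=\bg M,\qquad\mbox{where}\quad\bg=\Phi_z(G_1^\bullet),\quad M=(I-U_1(z))^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq:below}) and Lemma \ref{le:radius}, Proposition \ref{pr:moment} applies to $(|z|,w)$ with $w$ slightly above $\uzeta_2(|z|)$. So $[G_1^\bullet]_z$ is $\bnu$-integrable. Stationarity and (\ref{eq:TG}) give
\[
0=\bnu\bigl(P[G_1^\bullet]_z-[G_1^\bullet]_z\bigr)=\bg+\bvarphi_1(z)(U_1(z)-I).
\]
The inverse $M$ exists because $\spr U_1(z)\le\psi_1(|z|)<1$.
\end{proof}

\section{Analytic extension of the powers of the G-matrix}\label{sec:G}

This section uses only that the free walk and the first half-plane walk are irreducible and that $\bar\Gamma$ has nonempty interior. Fix $r\in(\uz_1,\oz_1]$ and put $\zeta=\uzeta_2(r)$. Near $z=r$ we use the local parameter $t$ given by
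\begin{equation}\label{eq:t}
z=r-t\ \ \mbox{if }r<\oz_1,\qquad z=r-t^2\ \ \mbox{if }r=\oz_1 .
\end{equation}
A dot denotes the derivative in $t$ at $t=0$.

\subsection{Continuation by a contour integral}

\begin{lemma}\label{le:G}
\begin{itemize}
\item[(i)] Let $|z_0|=r$ and $z_0\ne r$. Then $G_1$ extends analytically to a neighborhood of $z_0$, on which $G_1(z)^l=O(\rho^l)$ uniformly, for some $\rho<\zeta$.
\item[(ii)] There are functions $\alpha(t)$, $Q(t)$ and $E_l(t)$, analytic in a common disc about $t=0$, such that, for small $t>0$,
\begin{equation}\label{eq:split}
\uzeta_2(z)=\alpha(t),\qquad G_1(z)^l=\alpha(t)^lQ(t)+E_l(t)\quad(l\ge0).
\end{equation}
On that disc, $E_l(t)=O(\rho^l)$ uniformly, for some $\rho<\zeta$. Furthermore, $Q(0)=\bv(r,\zeta)\bu$ for a nonzero nonnegative row vector $\bu$. If $r=\oz_1$, then $\dot\alpha<0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\uz_1<|z|<\oz_1$ and $\uzeta_2(|z|)<b<\ozeta_2(|z|)$, put
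\begin{equation}\label{eq:F}
F_l(z)=\frac1{2\pi i}\oint_{|w|=b}w^{l-1}\bigl(I-C(z,w)\bigr)^{-1}dw .
\end{equation}
Since $\chi(|z|,b)<1$, we may expand the inverse as $\sum_nC(z,w)^n$. This shows that $F_l(z)$ is the total weight of all paths of the free walk from height $l$ to height $0$, and that the sum converges absolutely. Cutting paths at the first visit or first return to height $0$ gives $F_l=G_1^lF_0$ and $F_0=I+KF_0$. Therefore,
\begin{equation}\label{eq:ratio}
G_1^l=F_lF_0^{-1},\qquad\mbox{and $F_0^{-1}=I-K$ is bounded on the annulus.}
\end{equation}

Let $|z_0|=r$. By Lemma \ref{le:PF}(iii), $\det(I-C(z_0,w))$ has no zero on $|w|=\zeta$, except for $w=\zeta$ when $z_0=r$. Choose a ring $\rho\le|w|\le\rho'$, with $0<\rho<\zeta<\rho'$, that contains no other zero. Let $\tilde F_l(z)$ be the integral (\ref{eq:F}) taken over $|w|=\rho$. In a neighborhood of $z_0$, it is analytic and uniformly $O(\rho^l)$. For $z$ in the open annulus and close to $z_0$, we can choose $b\in(\rho,\rho')$. Then $F_l-\tilde F_l$ is the sum of the residues in $\rho<|w|<b$.

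(i) If $z_0\ne r$, the ring contains no zero for $z$ near $z_0$, so $F_l=\tilde F_l$. By the bound in (\ref{eq:ratio}), $\tilde F_0(z_0)$ is nonsingular. Hence $\tilde F_l\tilde F_0^{-1}$ is the required extension of $G_1^l$.

(ii) Let $z_0=r$. Near $(r,\zeta)$, the simple eigenvalue $\chi$ and its rank-one eigenprojection $\Pi$ are analytic, and so is $(I-C)^{-1}-\Pi/(1-\chi)$. If $r<\oz_1$, then (\ref{eq:signs}) and the implicit function theorem provide $\alpha(t)$. If $r=\oz_1$, they show that the curve $\chi=1$ is locally $z=r-(w-\zeta)^2c(w)$, with $c$ analytic and $c(\zeta)>0$. Inverting $t=(\zeta-w)\sqrt{c(w)}$ then provides $w=\alpha(t)$, with $\dot\alpha<0$.

By (\ref{eq:signs}), the zero of $\det(I-C(r,w))$ at $\zeta$ is simple if $r<\oz_1$ and double if $r=\oz_1$. By the argument principle, for small $t>0$ the only zeros in the ring are therefore $\alpha=\uzeta_2(z)$ and, in the second case, $\ozeta_2(z)$. Only $\alpha$ lies inside $|w|=b$. Hence
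\[
F_l=\alpha^lS+\tilde F_l,\qquad\mbox{where}\quad S=-\frac{\Pi(z,\alpha)}{\alpha\,\chi_w(z,\alpha)} .
\]
Thus $F_0$ is meromorphic in $t$, and so is $F_0^{-1}$. The latter stays bounded as $t\downarrow0$, so it is analytic at $t=0$. We obtain (\ref{eq:split}) with $E_l=\tilde F_lF_0^{-1}$ and $Q=SF_0^{-1}$. The case $l=0$ reads $Q=I-E_0$, so $Q$ is analytic too.

For small $t>0$, the matrix $Q$ has rank one and its columns are multiples of $\bv(z,\alpha)$. It equals $\lim_l(G_1(z)/\alpha)^l$, so it is nonnegative and idempotent, and its trace is $1$. Letting $t\downarrow0$ gives the form of $Q(0)$.
\end{proof}

By part (ii), we may regard $G_1$, $U_1$ and the simple eigenvalue $\psi_1$ as analytic functions of $t$ near $0$.

\subsection{Two strict inequalities}

\begin{proposition}\label{pr:harm}
Let $z>0$, and let $(d_l)_{l\ge0}$ be nonnegative and not identically zero, with $d_0=0$ and $(T_zd)_l=d_l$ for $l\ge1$. Then $A^{(1)}_{*,1}(z)d_1\ne0$.
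\end{proposition}
\begin{proof}
Otherwise $z^kd_l$ is a nonnegative harmonic function of the first half-plane walk. It vanishes at height $0$, so by irreducibility it vanishes everywhere.
\end{proof}

\begin{corollary}\label{co:strict}
\begin{itemize}
\item[(i)] If $\uz_1<z<\oz_1$ and $w=\ozeta_2(z)$, then the vector $(C_1(z,w)-U_1(z))\,\bv(z,w)$ is nonnegative and nonzero.
\item[(ii)] Let $r=\oz_1$ and $D_l=-\frac{d}{dt}G_1^l\,|_{t=0}$. Then $0\le D_l=O((l+1)\zeta^l)$, the matrix $-\dot U_1$ is nonnegative and nonzero, and $\dot\psi_1<0$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Put $d_l=(w^lI-G_1(z)^l)\bv(z,w)$. This sequence is nonnegative by (\ref{eq:Gbound}), and it is not identically zero because $\uzeta_2(z)<w$. Proposition \ref{pr:harm} applies, and the vector in question is $A^{(1)}_{*,1}(z)d_1$.

(ii) Every integer power of $z$ is convex on $(0,\infty)$, so the entries of $G_1(z)^l$ are convex. Hence $(G_1(r)^l-G_1(z)^l)/t^2$ is bounded below as $t\downarrow0$, which gives $D_l\ge0$. By (\ref{eq:split}) and Cauchy's estimate for $\dot E_l$,
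\[
D_l=-l\,\zeta^{l-1}\dot\alpha\,Q(0)+O(\zeta^l).
\]
This proves the growth bound and shows that $D_l\ne0$ for large $l$. Clearly $D_0=0$. Since $\dot z=0$, differentiating (\ref{eq:TG}) gives $(T_rD)_l=D_l$ for $l\ge1$. By Proposition \ref{pr:harm}, the nonnegative matrix $-\dot U_1=A^{(1)}_{*,1}(r)D_1$ is nonzero. Multiplying it by the two Perron vectors of $U_1(r)$ gives $\dot\psi_1<0$.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

\subsection{From singularities to asymptotic formulae}

We use the transfer theorem in the following form.

\begin{lemma}[Flajolet and Sedgewick {\cite[Theorem VI.4]{FS09}}]\label{le:transfer}
Let $f(z)=\sum_kf_kz^k$ converge for $|z|<r$ and extend analytically across every point of $|z|=r$ other than $r$. Suppose that, for real $z<r$ close to $r$, it has a convergent expansion $f(z)=\sum_{n\ge n_0}c_n(r-z)^{n/2}$, where $n_0\in\Z$. If $n$ is the least index outside $\{0,2,4,\dots\}$ with $c_n\ne0$, then
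\[
f_k\sim\frac{c_n\,r^{n/2}}{\Gamma(-n/2)}\,k^{-n/2-1}r^{-k}\qquad(k\to\infty).
\]
\end{lemma}

The expansion continues $f$ to a disc about $r$ slit along $[r,\infty)$, so $f$ is analytic in a $\Delta$-domain, as \cite{FS09} requires. From now on, we take $r=r_1$ in Section \ref{sec:G}, so that $\zeta=\uzeta_2(r_1)\le r_2$.

\subsection{Analytic extension of $\bvarphi_1(z)$}

\begin{lemma}\label{le:extend}
The function $\bvarphi_1$ extends analytically across every $z_0\ne r_1$ with $|z_0|=r_1$.
\end{lemma}
\begin{proof}
We use (\ref{eq:key}). By Lemma \ref{le:G}(i), near $z_0$ we have $G_1(z)^l=O(\rho^l)$ with $\rho<r_2$. So the series $\bg$ converges uniformly and is analytic there. Since $\psi_1(r_1)\le1$, the matrix $I-U_1(z_0)$ is nonsingular by Lemma \ref{le:PF}(iii).
\end{proof}

It remains to expand $\bg$ and $M$ at $t=0$. We begin with $M$.

\begin{proposition}\label{pr:M}
If $\psi_1(r_1)<1$, then $M$ is analytic at $t=0$, with a positive value $M_0$. If $\psi_1(r_1)=1$, then $M$ has a simple pole at $t=0$, with a positive residue $M_{-1}$ that satisfies $U_1(r_1)M_{-1}=M_{-1}U_1(r_1)=M_{-1}$.
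\end{proposition}
\begin{proof}
The first claim holds because $U_1(r_1)$ is irreducible. In the second case, $M$ differs by an analytic function from the Perron projection of $U_1$ divided by $1-\psi_1$. So it suffices to check that $\dot\psi_1<0$. If $r_1<\oz_1$, then $r_1=q_1$ and $\dot\psi_1=-\psi_1'(q_1)<0$. If $r_1=\oz_1$, we use Corollary \ref{co:strict}(ii).
\end{proof}

\subsection{Singularity of $\bvarphi_1(z)$: Types I and III}

The functional $\Phi_z$ has terms of both signs. The next proposition shows that they cannot cancel.

\begin{proposition}\label{pr:positive}
Assume Type I or III. Let $f=(f_l)$ be a sequence of nonnegative column vectors with $f_0\ne0$, $T_{r_1}f=f$ and $f_l=O((l+1)\zeta^l)$. Then $\Phi_{r_1}(f)>0$.
\end{proposition}
\begin{proof}
By (\ref{eq:signs}) and (\ref{eq:typeI}), there is a point $(z,w)$ with
\[
1<z<r_1,\qquad\zeta<w<r_2,\qquad\chi(z,w)<1 .
\]
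To find it, start from $(r_1,\zeta)$ and make $\chi<1$ by raising $w$ (if $r_1<\oz_1$) or lowering $z$ (if $r_1=\oz_1$). Then move the other coordinate slightly.

Put $H=[f]_{r_1}$. Since $w>\zeta$, there is a positive multiple $L$ of $L_{z,w}$ such that $H\le L$ at all states with $k\le1$. Let $\mu=\min\{H,L\}$. By Lemma \ref{le:radius} and Proposition \ref{pr:moment}, $\bnu\mu<\infty$, and so $\bnu(P\mu-\mu)=0$. On $V$ we have $P\mu-\mu=PH-H$. Consequently,
\[
\Phi_{r_1}(f)=\sum_{x\notin V}\nu(x)\,(\mu-P\mu)(x).
\]
Outside $V$, we have $PH=H$, and $PL<L$ by (\ref{eq:drift}). So every term of the sum is nonnegative. Since $z<r_1$ and $f_0\ne0$, some state $(k,0,j)$ with $k$ large has $L<H$. At that state, $P\mu\le PL<L=\mu$, so its term is positive.
\end{proof}

\begin{lemma}[Types I and III]\label{le:typeI}
\begin{itemize}
\item[(1)] If $\psi_1(\oz_1)\ge1$, then $\bvarphi_1$, as a function of $t$, has a simple pole at $0$. Its residue is a positive left eigenvector of $U_1(r_1)$ for the eigenvalue $1$.
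\item[(2)] If $\psi_1(\oz_1)<1$, then $\bvarphi_1$ is analytic in $t$ at $0$, and $-\dot\bvarphi_1$ is positive.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $w\in(\zeta,r_2)$. By (\ref{eq:split}), $G_1^l=O(w^l)$ uniformly for small $|t|$. So the series $\bg$ is analytic at $t=0$ and can be differentiated term by term.

(1) Here $\psi_1(r_1)=1$. By Proposition \ref{pr:M}, $\bvarphi_1$ has at most a simple pole, with residue $\Phi_{r_1}(f)$, where $f_l=G_1(r_1)^lM_{-1}$. By (\ref{eq:TG}), $T_{r_1}f=f$. Proposition \ref{pr:positive} applies to each column of $f$, so the residue is positive. It is fixed by $U_1(r_1)$ because $M_{-1}$ is.

(2) Here $r_1=\oz_1$ and $\dot z=0$. The function $\bvarphi_1=\Phi_z(G_1^\bullet M)$ is analytic in $t$, and $-\dot\bvarphi_1=\Phi_{r_1}(f)$, where
\[
f_l=-\frac{d}{dt}\bigl(G_1^lM\bigr)\Big|_{t=0}=D_lM_0+G_1(r_1)^lM_0(-\dot U_1)M_0 .
\]
By Corollary \ref{co:strict}(ii), $0\le f_l=O((l+1)\zeta^l)$ and $f_0$ is positive. By (\ref{eq:TG}),
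\[
\bigl(T_z(G_1^\bullet M)\bigr)_l-G_1^lM=-\delta_{l,0}I,
\]
and differentiating this identity gives $T_{r_1}f=f$. Proposition \ref{pr:positive} again applies to each column.
\end{proof}

\subsection{Singularity of $\bvarphi_1(z)$: Type II}

\begin{lemma}[Type II]\label{le:typeII}
As a function of $t$, $\bvarphi_1$ has a pole at $0$ with a positive leading coefficient. The order is one if $\psi_1(r_1)<1$ and two if $\psi_1(r_1)=1$.
\end{lemma}
\begin{proof}
Exchanging the coordinates gives a process of Type III, and $r_2=q_2<\oz_2$ by (\ref{eq:typeII}). So Lemma \ref{le:typeI}(1) shows that $\bvarphi_2(w)-\bc/(r_2-w)$ is analytic at $w=r_2$, for a positive vector $\bc$ with $\bc\,U_2(r_2)=\bc$.

Insert (\ref{eq:split}) into (\ref{eq:Phi}). Since $\rho<\zeta=r_2$, the terms $E_l$ contribute an analytic function, as does the term at the origin. Thus
\[
\bg=\bvarphi_2(\alpha)\bigl(C_2(z,\alpha)-I\bigr)Q+(\mbox{a function analytic at }t=0).
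\]
We have $\alpha(0)=r_2$ and $\dot\alpha<0$. For $r_1=\oz_1$, this inequality is part of Lemma \ref{le:G}. For $r_1<\oz_1$, we have $\dot\alpha=\chi_z/\chi_w$ at $(r_1,r_2)$, where $\chi_z>0$ by (\ref{eq:typeII}) and $\chi_w<0$ by (\ref{eq:signs}). Hence $\bg$ has at most a simple pole, with residue $\gamma\bu/(-\dot\alpha)$, where
\[
\gamma=\bc\bigl(C_2(r_1,r_2)-I\bigr)\bv(r_1,r_2)=\bc\bigl(C_2(r_1,r_2)-U_2(r_2)\bigr)\bv(r_1,r_2).
\]
Since $r_1=\ozeta_1(r_2)$, the mirror image of Corollary \ref{co:strict}(i) gives $\gamma>0$. So the residue of $\bg$ is nonnegative and nonzero. Multiplying by $M$ and using Proposition \ref{pr:M} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By symmetry, it suffices to find $h_1$ in each type. In Type III, the mirror image of (\ref{eq:typeII}) gives $q_1<\oz_1$, so $\psi_1(\oz_1)>1$. In Type II, (\ref{eq:mono}) and (\ref{eq:typeII}) show that $r_1=q_1$ exactly when $q_2=\uzeta_2(q_1)$; otherwise $r_1<q_1$ and $\psi_1(r_1)<1$. Lemmas \ref{le:typeI} and \ref{le:typeII}, together with (\ref{eq:t}), now give the first singular term of $\bvarphi_1$:
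\[
\begin{array}{l|c|c|r}
\mbox{case}&r_1-z&\mbox{term}&n\\ \hline
\mbox{Type I or III, }\psi_1(\oz_1)>1&t&t^{-1}&-2\\
\mbox{Type I, }\psi_1(\oz_1)=1&t^2&t^{-1}&-1\\
\mbox{Type I, }\psi_1(\oz_1)<1&t^2&-t&1\\
\mbox{Type II, }r_1<q_1&t&t^{-1}&-2\\
\mbox{Type II, }r_1=q_1,\ \psi_1(\oz_1)>1&t&t^{-2}&-4\\
\mbox{Type II, }r_1=q_1,\ \psi_1(\oz_1)=1&t^2&t^{-2}&-2\\
\mbox{Type II, }r_1=q_1,\ \psi_1(\oz_1)<1&t^2&t^{-1}&-1
\end{array}
\]
In each row the term is multiplied by a positive vector, and $r_1=\oz_1$ in the rows with $r_1-z=t^2$. By Lemmas \ref{le:radius} and \ref{le:extend}, Lemma \ref{le:transfer} applies to every entry of $\bvarphi_1$, with the index $n$ shown. It gives $h_1(k)=k^{-n/2-1}r_1^{-k}$ with a positive limit vector; in the third row, note that $\Gamma(-1/2)<0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{le:PF}}\label{app:PF}

(i) Put $\Lambda=\log\beta$, and write the normalized right Perron vector as $(e^{y_j(s)})_j$. The numbers
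\[
p_{ij}(m)=[B_m]_{ij}\exp(m\cdot s+y_j-y_i-\Lambda)
\]
satisfy $\sum_{m,j}p_{ij}(m)=1$. Differentiate this identity twice in a direction $\xi\ne0$. Then average over $i$ with the stationary distribution $(\pi_i)$ of the stochastic matrix $(\sum_mp_{ij}(m))_{ij}$. The terms $y_j''-y_i''$ cancel, leaving
\[
\Lambda''=\sum_{i,j,m}\pi_i\,p_{ij}(m)\,(m\cdot\xi+y_j'-y_i'-\Lambda')^2 .
\]
If this were zero, every path of length $n$ from $(0,i)$ to $(m,i)$ would satisfy $m\cdot\xi=n\Lambda'$. A closed path gives $\Lambda'=0$. Then $m\cdot\xi=0$ for all $m\in\Z^d$, which is impossible.

(ii) Let $m$ be a coordinate vector or its negative. A path of length $n$ from $(0,i)$ to $(m,i)$ gives $\beta(s)^n\ge[B(e^{s_1},\dots,e^{s_d})^n]_{ii}\ge c\,e^{m\cdot s}$, with $c>0$ independent of $s$. So $m\cdot s$ is bounded above on $\{\beta\le1\}$.

(iii) Suppose $B(z)\bx=\bx\ne0$. Then $|\bx|\le B(|z|)|\bx|$. Multiplying by the left Perron vector and using $\beta(s)\le1$, we see that equality holds, and hence $|\bx|$ is positive. Equality in the triangle inequality means that $z^mx_j/x_i>0$ whenever $[B_m]_{ij}>0$. Multiplying along a path from $(0,i)$ to $(m,i)$ gives $z^m>0$ for every $m\in\Z^d$. Thus $z=|z|$. \qed

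\section{Proof of Lemma \ref{le:start}}\label{app:start}

We use Proposition \ref{pr:Lyap} and Section \ref{sec:G}, neither of which depends on this lemma. By symmetry, it is enough to treat $\psi_1$.

\smallskip
\textit{Case $a_2>0$.} Here $\uzeta_2(1)<\ozeta_2(1)=1$. By Corollary \ref{co:strict}(i), $\bone-U_1(1)\bone$ is nonnegative and nonzero. Hence $\psi_1(1)<1$, and the claim follows by continuity.

\smallskip
\textit{Case $a_2=0$.} Here $\chi_w(1,1)=0$, so $\uzeta_2(1)=\ozeta_2(1)$ and $\uz_1=1$. Reverse the horizontal direction of the free walk and of the first half-plane walk. This replaces $z$ by $1/z$ and makes $1$ the right endpoint. Corollary \ref{co:strict}(ii), applied to the reversed walks, gives $\psi_1(1/(1-t^2))<\psi_1(1)\le1$ for small $t>0$.

\smallskip
\textit{Case $a_2<0$.} Here $\uz_1<1$. By the law of large numbers, $G_1(1)$ and $U_1(1)$ are stochastic, so $\psi_1(1)=1$. It suffices to rule out $\psi_1'(1)\ge0$. Let $\by(z)$ be an analytic right Perron vector of $U_1(z)$ with $\by(1)=\bone$, and define a function $H$ on the state space by
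\[
H(k,l,\cdot)=\frac{d}{dz}\bigl(z^kG_1(z)^l\by(z)\bigr)\Big|_{z=1}.
\]
Increasing $k$ by one adds $\bone$ to $H$, and increasing $l$ by one adds $G_1(1)^l(G_1\by-\by)'(1)$. So $H$ has bounded increments. By (\ref{eq:TG}), $PH-H=\delta_{l,0}\,\psi_1'(1)$ outside $V$.

Choose $z<1<w$ with $\chi(z,w)<1$ and $\psi_1(z)\ne1$. This is possible because $a_2<0$ and $\psi_1$ is strictly convex in $\log z$. Since $G_1(z)^l=o(w^l)$, the function $L_{z,w}$ is bounded below and grows like $w^l$ along $V$, whereas $H$ grows at most linearly. So, for large constants $c$ and $c'$, the function $L=cL_{z,w}+c'$ is nonnegative and dominates $H$ on $V$. By Proposition \ref{pr:Lyap}, it is superharmonic outside $V$.

The hitting time $\tau$ of $V$ has finite mean, by positive recurrence. If $\psi_1'(1)\ge0$, optional stopping therefore gives, for every state $x$,
\[
H(x)\le\mathbb{E}_xH(\bY_\tau)\le\mathbb{E}_xL(\bY_\tau)\le L(x).
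\]
Along the horizontal axis, however, $H$ tends to infinity and $L$ is bounded. Hence $\psi_1'(1)<0$. \qed

\end{document}
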